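# Spinodal Instabilities and Dark Energy Beyond the Hartree Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hartree approximation, the spinodal fluctuations of a pseudo-Nambu-Goldstone boson leave behind a cosmological constant equal to half the height of its potential. We solve the problem of bounding the equation of state without this truncation, for arbitrary inhomogeneous solutions of the classical field equation. When the mass is large compared with the expansion rate, $1+w\geq\frac{2}{13}(1-s)$, where $s$ is the coarse-grained energy density in units of the barrier height. As $s\to0$ the bound becomes $w\geq-2/3$, which is optimal and holds for any number of fields. For nondegenerate Gaussian initial data and a sub-Planckian decay constant, the mean energy density tends to zero. Fluctuations can therefore sustain accelerated expansion, but they leave no cosmological constant.

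---

The expansion of the Universe is accelerating [1], and the component responsible has an equation of state $w$ not far from $-1$. If it is a scalar field, its very small mass needs protection from radiative corrections. A pseudo-Nambu-Goldstone boson (PNGB) has such protection and has long been a favored candidate [2].

The difficulty is the decay constant. If it lies well below the Planck mass, the mass $m$ of the field greatly exceeds the Hubble rate $H$. A homogeneous field then acts as dark energy only if it starts exponentially close to the top of its potential [3,4]. Analytic bounds valid for any initial angle and velocity have recently been obtained [5], again for homogeneous fields.

Cormier and Holman [6] proposed that inhomogeneity removes this difficulty. In their Hartree treatment, spinodally unstable modes grow until they average the cosine potential to zero. Half of the barrier height remains, with $w\to-1$. The same mechanism has since been applied to inflation [7]. Lattice studies of other models cast doubt on the truncation [8], but cover only particular initial states. Analytic results on $w$ for inhomogeneous fields come from virial arguments [9] or from thin domain walls, for which $w\geq-2/3$ [10]. Even the rigorous thin-wall limit of ref. [11] takes equipartition of energy as a hypothesis.

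Here we bound $w$ for every solution of the nonlinear field equation, with no assumption of Gaussianity, stability, symmetry or thin walls. The bounds overturn the late time result of ref. [6] and show what replaces it. The physical idea is that regions on the hilltop and regions in the vacuum have different pressures, so they cannot coexist without a definite amount of kinetic and gradient energy. To make this quantitative we follow the stress tensor as it is smoothed by the heat equation. We borrow a special function due to Burkholder [12]. Our second bound is close in spirit to the theorem of Gennaioli and Rindler on concentrations of divergence-free fields [13], which also uses the heat flow. Neither theorem is needed, since we derive the required inequalities directly.

The model is that of ref. [6]. With $F=f/N$, $\theta=\Phi/F$ and $m=M^2/F$,

$$V=M^4(1+\cos\theta),\qquad V_{\max}=2M^4 .\tag{1}$$

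In a flat FRW universe with conformal time $\eta$ and ${\cal H}=a'/a$,

$$\Phi''+2{\cal H}\Phi'-\nabla^2\Phi+a^2V_{,\Phi}=0 .\tag{2}$$

We treat $\Phi$ as a classical random field with smooth realizations. This is the usual description of highly occupied modes [14]. The Hartree equations are the Gaussian closure of this same ensemble, with $\hbar$ entering only through the initial spectrum. Our first two results hold for any $a(\eta)$. When the expansion history is needed, we use the Friedmann equation with the ensemble mean $\bar\rho$ as a source:

$$H^2=\frac{8\pi}{3M_p^2}(\rho_m+\bar\rho).\tag{3}$$

Write $K=\Phi'^2/2a^2$, $G=|\nabla\Phi|^2/2a^2$ and

$$\rho=K+G+V,\qquad p=K-\tfrac13G-V,\qquad h=\rho+p=\tfrac23(3K+G).\tag{4}$$

The energy flux is $\mathbf j=-\Phi'\nabla\Phi/a^2$, and the traceless stress is $\Pi_{ik}=\partial_i\Phi\,\partial_k\Phi/a^2-\frac23G\delta_{ik}$. Equation (2) implies

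$$\rho'+\nabla\!\cdot\mathbf j=-3{\cal H}h,\qquad \mathbf j'+\nabla p+\nabla\!\cdot\Pi=-4{\cal H}\,\mathbf j .\tag{5}$$

We next specify how averages are taken. Choose a box $Q$ in the coordinates $(\eta,\mathbf x)$, and a length $\ell$ with $ma\ell\geq1$ on $Q$. Let $\chi=\min(1,\mathrm{dist}(\cdot,\partial Q)/\ell)$ inside $Q$, and $\chi=0$ outside. We call the part of $Q$ where $\chi<1$ the boundary layer. Let $D$ and $\Delta$ be the Euclidean gradient and Laplacian in all four coordinates. For any density $O$, define

$$\langle O\rangle=\int\chi^2O,\qquad O_\tau=e^{\tau\Delta}(\chi^2O),\qquad O_c=O_{\tau=\ell^2}.$$

Thus $O_c$ is $O$ coarse-grained on the scale $\ell$. Integrals run over $\mathbb R^4$ and may include an ensemble average. The quantities of interest are

$$w=\frac{\langle p\rangle}{\langle\rho\rangle},\qquad 
s=\frac{\int\rho_c^2}{V_{\max}\langle\rho\rangle},\qquad 
\epsilon=\frac{\int_{\rm layer}\rho}{\langle\rho\rangle}+\ell\max_Q|{\cal H}| .\tag{6}$$

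If the energy is smooth on the scale $\ell$, then $s\simeq\bar\rho/V_{\max}$. A smooth Hartree plateau would have $s=1/2$. The field itself may vary arbitrarily on shorter scales. For a statistically homogeneous field with $H\ll m$, we can make $\epsilon$ small by choosing $1/m\leq a\ell\ll1/H$ and a box much larger than $\ell$. We assume $\epsilon\leq1$. Below, $C$ denotes constants that do not depend on the solution, the box or $\ell$.

A virial identity already shows that the Hartree solution is in trouble. Take a function $g(\Phi)$ with $|g|\leq C\sqrt V/m$. Multiplying eq. (2) by $\chi^2g/a^2$ and integrating by parts gives

$$\langle gV_{,\Phi}\rangle=2\langle g_{,\Phi}(K-G)\rangle+O(\epsilon)\langle\rho\rangle .\tag{7}$$

The remainder has this size because its integrand is at most $C\rho(|D\chi|+\chi^2|{\cal H}|)/ma$. Functions $g$ with corners are handled by rounding the corners off.

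In the limit described in ref. [6], $\theta$ is uniformly distributed modulo $2\pi$. Choose $g$ periodic and zero in the vacuum, with $g_{,\Phi}=3$ for $|\theta-\pi|<\pi/4$ and $g_{,\Phi}=-1$ elsewhere. The left side of eq. (7) is then $(2\sqrt2/\pi)M^4\langle1\rangle$, and the main term on the right is at most $3\langle h\rangle$. Since $\langle\rho\rangle\leq M^4\langle1\rangle+\frac32\langle h\rangle$,

$$1+w\geq\frac{2\sqrt2}{3(\pi+\sqrt2)}-C\epsilon\simeq0.207-C\epsilon .\tag{8}$$

This does not settle the question. The identity (7) is satisfied by a field that is on the hilltop in half of space and in the vacuum in the other half. Such a field would have $\bar\rho=M^4$ and $w=-1$. To constrain mixtures of this kind we need the conservation laws.

Smoothing commutes with derivatives, so eq. (5) gives

$$\rho_\tau'+\nabla\!\cdot\mathbf j_\tau=\sigma^0_\tau,\qquad 
\mathbf j_\tau'+\nabla p_\tau+\nabla\!\cdot\Pi_\tau=\boldsymbol\sigma_\tau .\tag{9}$$

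Here $\sigma_\tau=e^{\tau\Delta}\sigma$, and the four-component source satisfies $|\sigma|\leq C\chi\rho(|D\chi|+\chi|{\cal H}|)$. By the Cauchy–Schwarz inequality, $|\sigma_\tau|^2/\rho_\tau\leq e^{\tau\Delta}(|\sigma|^2/\chi^2\rho)$. Hence

$$\int_0^{\ell^2}d\tau\int\frac{|\sigma_\tau|^2}{\rho_\tau}\leq C\epsilon\langle\rho\rangle .\tag{10}$$

All smoothed fields have Gaussian tails, so integration by parts produces no boundary terms. We can now state our main result.

**(I)** *Every solution of eqs. (1) and (2) satisfies*

$$-2M^4\langle p\rangle-\int p_c^2\;\leq\;11M^4\langle h\rangle+C\epsilon M^4\langle\rho\rangle ,\tag{11}$$

*and consequently*

$$1+w\;\geq\;\tfrac{2}{13}(1-s)-C\epsilon .\tag{12}$$

To prove this, set $M=1$ and suppress the subscript $\tau$ on smoothed fields. Define

$$X=\frac4{\sqrt7}\left(h,\ \sqrt3\,\mathbf j,\ \Pi\right),\qquad Y=-1-p .$$

Both solve the heat equation. Since $\rho=h-p$, eq. (9) expresses every derivative of $p$ through derivatives of $X$:

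$$p'=h'+\nabla\!\cdot\mathbf j-\sigma^0,\qquad \nabla p=-\mathbf j'-\nabla\!\cdot\Pi+\boldsymbol\sigma .$$

We have $(\nabla\!\cdot\mathbf j)^2\leq3|\nabla\mathbf j|^2$ and $|\nabla\!\cdot\Pi|^2\leq\frac53|\nabla\Pi|^2$. For the second inequality, let $e$ be a unit vector and let $N^k$ be the symmetric traceless part of $e\otimes e_k$. Then $e\cdot(\nabla\!\cdot\Pi)=\sum_k\mathrm{tr}(N^k\partial_k\Pi)$, and $\sum_k|N^k|^2=5/3$. It follows that

$$(h'+\nabla\!\cdot\mathbf j)^2\leq2h'^2+6|\nabla\mathbf j|^2,\qquad 
|\mathbf j'+\nabla\!\cdot\Pi|^2\leq6|\mathbf j'|^2+2|\nabla\Pi|^2 .$$

The right sides sum to at most $\frac78|DX|^2$. Using $(x+y)^2\leq\frac87x^2+8y^2$, we obtain

$$|DY|^2\leq|DX|^2+8|\sigma|^2 .\tag{13}$$

Burkholder's function is

$$W(X,Y)=\begin{cases}1+|X|^2-Y^2&\text{in }\Omega=\{|X|+|Y|<1\},\\[2pt] 2|X|&\text{elsewhere.}\end{cases}\tag{14}$$

Equivalently, $W=\max\{2|X|,\,1+J(X)-Y^2\}$. Here $J$ is the convex function equal to $|X|^2$ for $|X|\leq1$ and to $2|X|-1$ otherwise. This form shows that $W\geq1-Y^2$.

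It also shows that $W+Y^2$ is convex, so the singular part of the Hessian of $W$ is nonnegative. The regular part can be read off from eq. (14). In any direction $(\delta X,\delta Y)$, the Hessian is therefore at least $2\cdot\mathbf 1_\Omega(|\delta X|^2-\delta Y^2)$ as a distribution.

In $\Omega$ we have $-p<2$ and $h<\sqrt7/4$, so $\rho<3$. The heat equation and eq. (13) now give

$$\frac{d}{d\tau}\int W\leq2\int\mathbf 1_\Omega\left(|DY|^2-|DX|^2\right)\leq48\int\frac{|\sigma|^2}{\rho}.\tag{15}$$

To justify the differentiation, convolve $W$ with a narrow bump function and subtract its value at $(0,-1)$. This replaces $\mathbf 1_\Omega$ by a function between 0 and 1 that is supported where $\rho<3$. The bound on the right is thus independent of the width of the bump.

At $\tau=\ell^2$ we use $W\geq1-Y^2=-2p_c-p_c^2$.

At $\tau=0$ we use the pointwise relations $|\mathbf j|^2=4KG$ and $|\Pi|^2=\frac83G^2$ for the unsmoothed fields. They give $3|\mathbf j|^2+|\Pi|^2\leq\frac83(3K+G)^2=6h^2$, and so

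$$\chi^2h\leq|X|\leq4\chi^2h .$$

Let $Y_0=\chi^2V-1$, which lies in $[-1,1]$. Then $|Y-Y_0|=\chi^2|G/3-K|\leq|X|$. In $\Omega$ this implies

$$W-2|X|=(1-|X|-|Y|)(1-|X|+|Y|)\leq1-Y_0^2 ,$$

and outside $\Omega$ the left side vanishes. Moreover $1-Y_0^2=\chi^2\sin^2\theta+\chi^2(1-\chi^2)V^2$. The last term is supported in the boundary layer, where it is at most $2\rho$.

Integrating eq. (15) with the help of eq. (10), we find

$$-2\langle p\rangle-\int p_c^2\leq8\langle h\rangle+\langle\sin^2\theta\rangle+C\epsilon\langle\rho\rangle .$$

Equation (7) with $g=-F\sin\theta$ gives $\langle\sin^2\theta\rangle\leq2\langle K+G\rangle+C\epsilon\langle\rho\rangle$, and $2(K+G)\leq3h$. This proves eq. (11). Substituting $-p=\rho-h$ and $|p_c|\leq\rho_c$ gives $2(1-s)\langle\rho\rangle\leq13\langle h\rangle+C\epsilon\langle\rho\rangle$, which is eq. (12).

Thus a field with $H\ll m$ can imitate a cosmological constant only if its coarse-grained density reaches the full height of the barrier. Well below the barrier we can find the best possible bound, and for a much wider class of models.

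**(II)** *Consider any number of canonically normalized fields with a smooth periodic potential $V\geq0$ whose zeros are nondegenerate minima. Let $m$ be the smallest mass at these minima. For $s<1$, every solution satisfies*

$$w\;\geq\;-\frac23+\frac23\frac{\langle K\rangle}{\langle\rho\rangle}-\frac{C}{\sqrt{\ln(1/s)}}-C\epsilon ,\tag{16}$$

*where $C$ depends only on the shape of $V$.*

Equations (4)–(10), apart from the example (8), carry over with sums over the fields. We may take $s$ small, since otherwise eq. (16) holds by enlarging $C$. Put $\xi=V-G-K$, so that

$$3h=\rho+4K-\xi .\tag{17}$$

We need an upper bound on $\langle\xi\rangle$. Let $S=p\mathbf 1+\Pi$ and form the $4\times4$ matrix

$$A=\begin{pmatrix}\rho&\mathbf j^T\\-\mathbf j&-S\end{pmatrix}.$$

The eigenvalues of $S$ lie between $-\rho$ and $-\xi$, and $|\mathbf j|\leq\rho$. Therefore

$$|A|^2\leq6\rho^2,\qquad \xi\leq\rho,\qquad v\cdot Av\geq\xi|v|^2\quad\text{for all }v\in\mathbb R^4 .\tag{18}$$

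These conditions are convex, so they survive smoothing. By eq. (9), the row-wise divergence of the smoothed $A$ is $\tilde\sigma=(\sigma^0,-\boldsymbol\sigma)$.

Again suppress $\tau$. Define $B=A/\rho$ and $\lambda=\ln(\rho/\rho_1)$, with $\rho_1=s^{1/3}V_{\max}$. Fix $0<b\leq1/2$. Let $\omega(\lambda)$ be a smooth increasing function, bounded by 2, that equals $1/(1-b\lambda)$ for $\lambda\leq0$. The quantity to follow is

$$Z=\xi-8b\left(6\rho-\frac{|A|^2}{\rho}\right)-\rho\,\omega(\lambda).$$

Direct differentiation gives

$$(\partial_\tau-\Delta)Z=-16b\rho|DB|^2+\rho\,(\omega_{,\lambda}+\omega_{,\lambda\lambda})|D\lambda|^2 .\tag{19}$$

Wherever $Z>0$, eq. (18) implies $\omega<\xi/\rho\leq1$. Hence $\lambda<0$, and $\omega_{,\lambda}+\omega_{,\lambda\lambda}=b\omega^2+2b^2\omega^3\leq2b\omega^2$. It also implies $|Bv|\geq\omega|v|$ for every $v$.

The conservation law reads $B\,D\lambda=\tilde\sigma/\rho-\mathrm{div}B$, and $|\mathrm{div}B|^2\leq4|DB|^2$. Therefore, where $Z>0$,

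$$\omega^2|D\lambda|^2\leq8|DB|^2+2|\sigma|^2/\rho^2 .$$

The $DB$ terms in eq. (19) then cancel, leaving $(\partial_\tau-\Delta)Z\leq2|\sigma|^2/\rho$ on this set. The positive part $Z_+$ is a convex function of $Z$, so $\frac{d}{d\tau}\int Z_+\leq2\int|\sigma|^2/\rho$.

At $\tau=0$, $Z_+$ is at most $\chi^2V$, and it vanishes unless $\chi^2\rho<\rho_1$. At $\tau=\ell^2$ we use $Z_+\geq Z\geq\xi_c-48b\rho_c-\rho_c\omega$. With eq. (10) this gives

$$\langle\xi\rangle\leq\langle V\mathbf 1_{V<\rho_1}\rangle+48b\langle\rho\rangle+\int\rho_c\,\omega+C\epsilon\langle\rho\rangle .\tag{20}$$

By the definition of $s$, the set where $\rho_c>s^{2/3}V_{\max}$ carries at most a fraction $s^{1/3}$ of the energy. Off that set, $\omega\leq3/[b\ln(1/s)]$. We choose $b=1/[4\sqrt{\ln(1/s)}]$. The two middle terms on the right of eq. (20) then sum to at most $[24/\sqrt{\ln(1/s)}+2s^{1/3}]\langle\rho\rangle$.

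The first term comes from the neighborhood of the vacua, where the virial identity controls it. Let $r=|\Phi-\Phi_0|$ be the distance to the nearest vacuum. Choose $r_*$ so that the balls $r<r_*$ are disjoint and, within them,

$$(\Phi-\Phi_0)\cdot V_{,\Phi}\geq V\geq m^2r^2/4 .$$

Set $\delta=4\sqrt{\rho_1}/mr_*=Cs^{1/6}$. For small $s$ we have $\delta<1$, and $V<\rho_1$ implies $r<\delta r_*/2$. In eq. (7) take

$$g=q(r)\,\frac{\Phi-\Phi_0}{r},\qquad q(r)=\max\{0,\min[r,\delta(r_*-r)]\}.$$

Then $g\cdot V_{,\Phi}\geq V\mathbf 1_{V<\rho_1}$, and the Jacobian of $g$ is symmetric with eigenvalues in $[-\delta,1]$. Thus

$$\langle V\mathbf 1_{V<\rho_1}\rangle\leq2\langle K\rangle+2\delta\langle G\rangle+C\epsilon\langle\rho\rangle .$$

Inserting these estimates into eqs. (20) and (17) proves eq. (16).

The value $-2/3$ cannot be raised. In flat space the model (1) has static solutions that wind along one axis, with $G=V+c$ for any constant $c>0$. They have $3h=\rho+c$, so $w=-\frac23+c/3\bar\rho$. As $c\to0$ the spacing $d$ of the walls grows like $m^{-1}\ln(M^4/c)$, and $\bar\rho\simeq8M^2F/d$. Taking $\ell\gg d$ and a large box, we have $s\to0$, $\epsilon\to0$ and $w\to-2/3$. The same example shows that the coefficient $2/13$ in eq. (12) cannot be replaced by anything larger than $1/3$.

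One possibility remains. The ensemble could have $s\simeq1$, with some macroscopic regions on the hilltop forever and the rest in the vacuum. Its mean density would then approach a nonzero constant. For Gaussian initial states, the class considered in ref. [6], this does not happen.

**(III)** *Let $F\leq M_p/6$ in the model (1). Let the initial $(\Phi,\Phi')$ be a smooth, statistically homogeneous Gaussian field with any mean, whose $2\times2$ power spectrum is positive definite on some open set of wave vectors. Then an expanding solution of eqs. (2) and (3) has $\bar\rho\to0$ as $t\to\infty$.*

The proof uses the standard center-stable manifold argument in similarity coordinates. Overbars denote ensemble means. Since $\dot{\bar\rho}=-3H\bar h\leq0$, the density has a limit $\rho_\infty$. Suppose $\rho_\infty>0$. Then $H$ decreases to some $H_\infty>0$, and $\int\bar h\,dt<\infty$. Because $\bar\rho\leq\bar V+\frac32\bar h$, we have $\rho_\infty\leq2M^4$. Hence

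$$\kappa^2\equiv\frac{m^2}{H_\infty^2}\geq\frac{3M_p^2}{16\pi F^2}>\frac74 .$$

The field equation also gives

$$\left(\frac d{dt}+3H\right)\overline{F\sin\theta\,\dot\Phi}=2\,\overline{(K-G)\cos\theta}+M^4\,\overline{\sin^2\theta}.$$

The quantity being differentiated is bounded, and $3HF|\sin\theta\,\dot\Phi|\leq\frac12M^4\sin^2\theta+9(H/m)^2K$. It follows that $\int\overline{\sin^2\theta}\,dt<\infty$.

Let $R=\int_t^\infty dt/a$ be the comoving radius of the event horizon, so that ${\cal H}R\to1$ and $amR\to\kappa$. Set $u=-\ln R$ and $\mathbf y=\mathbf x/R$. Regard $\Psi=(\psi_1,\psi_2)=(\theta,R\theta')$ as an element of $H^1\times L^2$ on the unit ball. By causality it obeys a closed system:

$$\begin{aligned}\partial_u\psi_1&=\psi_2-\mathbf y\cdot\nabla\psi_1,\\ 
\partial_u\psi_2&=\nabla^2\psi_1-\mathbf y\cdot\nabla\psi_2-(1+2{\cal H}R)\psi_2+(amR)^2\sin\psi_1 .\end{aligned}\tag{21}$$

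Let $d(u)$ be the distance from $\Psi$ to the set of equilibria $(n\pi,0)$. The two finite time integrals above, together with the Poincaré inequality, give $\int d^2du<\infty$ almost surely. The nonlinearity is globally Lipschitz, so $d$ can grow by at most a fixed factor in unit time. Hence $d\to0$, and $\Psi$ converges almost surely to a single equilibrium. We show that the limit is a hilltop with probability zero.

Near a hilltop and at large $u$, eq. (21) has the form $\partial_u\Psi=L\Psi$ plus a term with arbitrarily small Lipschitz constant. Here $L=L_0+L_1$, where $L_0$ is the linear part with ${\cal H}R=1$ and no mass term, and $L_1\Psi=(0,\kappa^2\psi_1)$.

Under $L_0$, the energy $E=\frac12\int(\psi_2^2+|\nabla\psi_1|^2)$ has a nonpositive boundary term. It therefore obeys

$$\frac{dE}{du}\leq\frac12\int\left(|\nabla\psi_1|^2-3\psi_2^2\right)\leq E .$$

The spatial mean of $\psi_1$ changes at a rate of at most $C\sqrt E$, so $\|e^{uL_0}\|\leq Ce^{u/2}$.

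The operator $L_1$ is compact, and a compact perturbation of a generator leaves the essential spectral radius of its semigroup unchanged [15]. The spectrum of $e^L$ outside the circle of radius $e^{1/2}$ thus consists of isolated eigenvalues of finite multiplicity. One of them is $e^\alpha$, with constant eigenvector $(1,\alpha)$, where $\alpha^2+3\alpha=\kappa^2$ and $\alpha>1/2$.

Choose $\beta\in(1/2,\alpha)$ so that the circle of radius $e^\beta$ misses the spectrum. Let $P_+\neq0$ be the spectral projection for the exterior of this circle, and let $P_-=1-P_+$. Take two solutions that stay close to the same hilltop for $u\geq u_0$. Their difference $\zeta$ is bounded and satisfies $\partial_u\zeta=L\zeta+\mathcal R$ with $\|\mathcal R\|\leq\nu\|\zeta\|$, where $\nu$ is small. Hence

$$\zeta(u)=e^{(u-u_0)L}P_-\zeta(u_0)+\int_{u_0}^ue^{(u-v)L}P_-\mathcal R\,dv-\int_u^\infty e^{(u-v)L}P_+\mathcal R\,dv .$$

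The spectral gap at $e^\beta$ gives $\sup_ue^{-\beta(u-u_0)}\|\zeta(u)\|\leq C\|\zeta(u_0)\|$ for small $\nu$. The last integral then gives

$$\|P_+\zeta(u_0)\|\leq C\nu\|\zeta(u_0)\|\leq\tfrac12\|\zeta(u_0)\| .\tag{22}$$

The map from the initial data to $\Psi(u_0)$ is continuously differentiable. Its derivative is onto, because any data at $u_0$ can be extended beyond the ball and evolved backward with the linearized wave equation.

The initial Gaussian measure on the ball is nondegenerate. Indeed, a linear functional of zero variance has a Fourier transform that vanishes on an open set and is analytic, so the functional is zero. For a nondegenerate Gaussian measure there is a dense set of directions along which the data split into a normal random coordinate and an independent remainder [16].

Near any initial point we can therefore choose such a direction whose image lies almost in the range of $P_+$. In a small neighborhood of that point, any two data differing along this direction violate eq. (22). Each line in this direction thus contains at most one point of the neighborhood that stays near the hilltop, and these points have probability zero. We now take a countable union over neighborhoods, hilltops and integer values of $u_0$.

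The limit is therefore almost surely a vacuum. By bounded convergence and homogeneity, $\bar V\to0$. Since $\bar h\to0$ along some sequence of times, $\rho_\infty=0$. This contradiction proves (III).

We can now describe the evolution of a statistically homogeneous field. Take boxes of side $\gamma/{\cal H}$ and $\ell=\gamma^2/{\cal H}$, with $\gamma$ small. This is allowed once $H\leq\gamma^2m$. Equation (3) implies $|\dot H|\leq3H^2$, so $\epsilon=O(\gamma)$ and the mean density changes by a fraction $O(\gamma)$ across a box. Averaged over a box, (I) and (II) become

$$\frac{d\ln\bar\rho}{d\ln a}\leq-\max\left\{\frac6{13}(1-s),\ 1-\frac{C}{\sqrt{\ln(1/s)}}\right\}+O(\gamma).\tag{23}$$

As long as the energy is smooth on the scale $\ell$, the ratio $s/(1-s)$ falls at least as fast as $a^{-6/13}$, up to the $O(\gamma)$ term. If $s$ and $\gamma$ tend to zero, then $\bar\rho\leq a^{-1+o(1)}$.

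This last exponent cannot be improved. Suppose $\theta$ winds $n$ times per unit comoving length along some axis. The inequality $G+V\geq\sqrt{2V}\,|\nabla\Phi|/a$ gives $\bar\rho\geq8M^2Fn/a$ at all times. By eq. (3), the scale factor then grows at least as fast as $t^2$, however small $F$ is.

The parameters of ref. [6] are $M=5.5\times10^{-3}$ eV and $F=10^{15}$ GeV. They give $m/H_0\simeq2\times10^4$, so the required separation of scales is present. The following numbers are the $\epsilon\to0$ values of our bounds.

For a component with smooth pressure and smooth density $M^4$, eq. (11) reads $1-(1+w)^2\leq11(1+w)$, so $w\geq-0.91$. If the angle is also uniformly distributed, eq. (8) gives $w\geq-0.80$. A smooth component with density $M^4$ at redshift 10 has lost at least half of it by today. The Hartree solution instead keeps its density, with $w=-1$ from redshift 50 onward.

These results have limits. They concern classical fields on an FRW background, and we have not bounded quantum corrections or metric perturbations. The constant $2/13$ is not claimed to be optimal, the constants multiplying $\epsilon$ have not been evaluated, and eq. (16) is useful only asymptotically. Result (III) gives no decay rate. It therefore leaves room for the familiar, finely tuned transient in which our whole region is still on the hilltop today [3,4].

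Within these limits, fluctuations do not remove the need for that tuning. Below the barrier they force $w$ away from $-1$ by a definite amount. Far below it, no configuration of the field does better than a set of static domain walls.
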